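\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{The $S_n$ symmetry: Texture zeroes and fermion masses\\ for any number of generations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the texture zeroes of non-singular $n\times n$ mass matrices, for every $n$, by the masses they allow. A Hermitian texture allows every mass spectrum if and only if each irreducible block has a free diagonal entry and the texture contains a symmetric permutation matrix. If only the second condition fails, all sufficiently strong hierarchies are allowed, but $m_1/m_n\le (n-3)/(n-1)$, a bound that is sharp for odd $n$. If the first fails, an exact sum rule forbids strong hierarchies. For complex symmetric matrices the criterion for hierarchies is the same. The criterion for arbitrary spectra is the same for $n\le6$, but not for $n=7$. We also find all non-singular textures reproduced by the type I seesaw mechanism, with no texture assumed for the right-handed mass matrix. Finally, we solve the unrestricted textures with the most zeroes in terms of the masses. For $n=3$, the eleven permutation classes have only three different mass ranges, and five of the eleven survive the seesaw.
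\end{abstract}

\section{Introduction}

In the Standard Model with right-handed neutrinos, the masses of the light fermions come from the terms
\begin{equation}
-\mathcal L=\bar u_LM_uu_R+\bar d_LM_dd_R+\bar l_LM_ll_R+\tfrac12\,\bar\nu_LM_\nu(\nu_L)^c+\text{h.c.},
\end{equation}
where, up to a sign, $M_\nu=M_DM_R^{-1}M_D^T$. Gauge invariance leaves these matrices arbitrary. A common way to constrain them is to take the Dirac matrices Hermitian and to set some entries to zero \cite{Fritzsch,FX}.

Branco, Emmanuel-Costa, Gonz\'alez Felipe and Ser\^odio grouped the textures with two zeroes per matrix into four permutation classes, two of which are preserved by the seesaw \cite{Branco} (see also \cite{FX,NMF}). Gonz\'alez Canales and Mondrag\'on extended this grouping to all non-singular $3\times3$ textures and obtained eleven classes \cite{GM}. Ludl and Grimus later carried out complete numerical surveys for three generations \cite{LG}. These works proceed case by case, which is impractical for the larger matrices of models with additional fermions. For matrices of any size, Patel has used graph matchings to count massless modes \cite{Patel}. One would also like to know which values the non-zero masses can take.

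Parts of this question have been answered in matrix theory. Holtz solved the inverse eigenvalue problem for the $n\times n$ Fritzsch chain \cite{Holtz}. Duarte's construction for trees \cite{Duarte} was adapted to skew-symmetric matrices by Hassani Monfared and Mallik \cite{MM}, and to matrices with zero diagonal by Fallat and Parenteau \cite{FP}. Other families with zero diagonal are treated in \cite{Hollow}, and singular values of patterns without symmetry in \cite{CS}. Kirkoryan and Belabbas characterized the symmetric patterns that contain a stable, not necessarily symmetric, matrix \cite{KB}. We know of no earlier necessary and sufficient condition for a general Hermitian texture to allow all masses.

In this paper we give such a condition for every $n$, and we describe what happens when it fails (Theorem~\ref{main}). We then classify the seesaw-invariant textures (Theorem~\ref{seesaw}) and reconstruct the sparsest unrestricted textures from the masses (Theorem~\ref{tree}). Our results concern masses and zero patterns. We make no fit of mixing angles.

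\section{Permutational symmetry $S_n$ and the graph of a texture}

A \emph{texture} is a symmetric set $G$ of positions $(i,j)$, with $1\le i,j\le n$. A matrix \emph{has texture} $G$ if it vanishes outside $G$. It has this texture \emph{strictly} if, in addition, all its entries in $G$ are non-zero. When counting entries or zeroes, we count $(i,j)$ and $(j,i)$ once. The \emph{masses} of a matrix are its singular values $m_1\le\dots\le m_n$.

We regard $G$ as a graph on $\{1,\dots,n\}$, with an edge for each off-diagonal pair and a loop for each diagonal position. Its connected components are the irreducible blocks. Similarity by a permutation matrix relabels the vertices, so the classes of \cite{GM} become isomorphism classes of graphs.

A texture is \emph{non-singular} if it contains the support of a permutation matrix. A \emph{cover} of $G$ is a partition of the vertices into loops, edges and odd cycles (of length at least three) of $G$. We call these its \emph{pieces}. The cycles of a permutation give a cover once the even cycles are split into edges. Conversely, the adjacency matrix of a cover is real, symmetric and invertible, because an odd cycle has determinant $2$. Thus $G$ is non-singular exactly when it has a cover.

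A \emph{pairing} is a cover by loops and edges only. Equivalently, it is an involution $\sigma$ with $(i,\sigma i)\in G$ for all $i$, or a symmetric permutation matrix with texture $G$. The \emph{deficiency} $k$ is the least number of vertices missed by a set of disjoint edges and loops. A pairing exists exactly when $k=0$.

There are at least $2^{n(n-1)/2}/n!$ permutation classes of non-singular textures. We collect them into three types:
\begin{itemize}
\item[A:] every component has a loop, and $k=0$;
\item[B:] every component has a loop, and $k\ge1$;
\item[C:] some component has no loop.
\end{itemize}

In types A and B, a component with $p$ vertices has a loop and at least $p-1$ edges. Hence there are at least $n$ free entries, and at most $n(n-1)/2$ zeroes. In the case of equality, each component is a tree with a single loop, and its cover is a pairing. We call a tree with one loop and a pairing a \emph{Fritzsch tree}, and we take the vertex with the loop as its root. The usual Fritzsch texture is a path with a loop at one end.

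\section{Classification of texture zeroes by their mass spectra}

In this section we state the classification and derive the restrictions that hold for types B and C.

\begin{theorem}\label{main}
Let $G$ be a non-singular texture for $n$ generations.
\begin{itemize}
\item[(a)] Let $G$ be of type A. Every list $0\le m_1\le\dots\le m_n$ is the mass spectrum of a real symmetric matrix with texture $G$. If the masses are positive and distinct, the matrix can be chosen to have texture $G$ strictly.

\item[(b)] Let $G$ be of type B. There is a constant $R_n$ such that every positive spectrum with $m_{j+1}\ge R_nm_j$ for all $j$ is attained strictly by a real symmetric matrix. Moreover $n\ge5$, and every Hermitian matrix with texture $G$ satisfies
\begin{equation}\label{gap}
m_1\le m_k\le\frac{n-k-2}{n-k}\,m_n\le\frac{n-3}{n-1}\,m_n .
\end{equation}
For every odd $n\ge5$, some texture of type B attains $m_1/m_n=(n-3)/(n-1)$.

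\item[(c)] Let $G$ be of type C, and let $\mu_1\le\dots\le\mu_p$ be the masses of a block without loops. For Hermitian matrices, $\sum_j\pm\mu_j=0$ with suitable signs. For Hermitian and for complex symmetric matrices,
\begin{equation}\label{polygon}
\mu_p\le\mu_1+\dots+\mu_{p-1}.
\end{equation}
In particular, no positive spectrum with $m_{j+1}\ge2m_j$ for all $j$ is attained.

\item[(d)] For $n\le6$, the bound \eqref{gap} also holds for complex symmetric matrices of type B. For $n=7$, there is a texture of type B whose complex symmetric matrices attain every spectrum.
\end{itemize}
\end{theorem}

Thus a Hermitian texture leaves the masses unrestricted if and only if it is of type A. Two spectra suffice as a test: a Hermitian texture that allows both $(1,1,\dots,1)$ and $(1,2,4,\dots,2^{n-1})$ allows all spectra. For both Hermitian and complex symmetric matrices, the textures that allow arbitrarily strong hierarchies are exactly those of types A and B.

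Table~\ref{three} gives the case $n=3$, where the mass ranges can also be found one by one. Type B does not occur there. The table has 38 patterns, as do the tables of \cite{GM}. Removing the diagonal pattern and the four patterns of type C leaves 33, the number quoted in that paper.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|c|c|l|c|}
\hline
Class in \cite{GM}&Free entries&Patterns&Type&Allowed masses&Seesaw\\ \hline
eight zeroes, I&12, 33&3&C&two are equal&yes\\
six zeroes, I&11, 23, 33&6&A&all&yes\\
six zeroes, II&12, 23, 33&6&A&all&no\\
six zeroes, III&11, 22, 33&1&A&all&yes\\
six zeroes, IV&12, 13, 23&1&C&$m_3=m_1+m_2$&no\\
four zeroes, I&12, 22, 23, 33&6&A&all&yes\\
four zeroes, II&12, 13, 22, 33&3&A&all&no\\
four zeroes, III&12, 13, 23, 33&3&A&all&no\\
four zeroes, IV&11, 22, 23, 33&3&A&all&yes\\
two zeroes, I&all but 11&3&A&all&no\\
two zeroes, II&all but 12&3&A&all&no\\ \hline
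\end{tabular}
\caption{\label{three}The eleven classes for $n=3$. Their names count the zeroes of two parallel matrices. The last column records seesaw invariance (Section~\ref{secseesaw}).}
\end{table}

We now prove parts (c), (b) and (d). Part (a) needs the explicit construction of Section~\ref{secmass} and is proved there.

\subsection{Blocks without diagonal entries}

A Hermitian block with zero diagonal is traceless. This gives the sum rule, and hence \eqref{polygon}.

A complex symmetric block has a Takagi decomposition $\sum_j\mu_ju_ju_j^T$ with orthonormal vectors $u_j$. The vanishing of its $i$th diagonal entry gives
\[
\mu_p|u_p(i)|^2\le\sum_{j<p}\mu_j|u_j(i)|^2 .
\]
Summing over $i$ gives \eqref{polygon}. In a positive spectrum with $m_{j+1}\ge2m_j$, each mass exceeds the sum of all lighter ones, so \eqref{polygon} cannot hold. This proves (c).

A complex symmetric $3\times3$ matrix with zero diagonal can be made real by a rephasing $M\to PMP$. It therefore obeys $m_3=m_1+m_2$. Every such spectrum is attained, with $M_{23}=m_1$ and $M_{12}=M_{13}=\sqrt{m_2m_3/2}$.

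\subsection{Hierarchical spectra}

The first step is combinatorial. The same nesting property underlies the stability theorem of \cite{KB}, and we include a short proof.

\begin{lemma}\label{peel}
Let $G$ be connected and non-singular, with at least two vertices and a loop at $r$. Then $G-z$ is connected and non-singular for some vertex $z\ne r$.
\end{lemma}

\begin{proof}
Fix a cover. Join its pieces into a tree by edges of $G$, called links, and root this tree at the piece containing $r$. The entry vertex of the root piece is $r$. The entry vertex of any other piece is its end of the link to its parent.

We first construct a cover of $G-y$ for a suitable vertex $y$.
\begin{itemize}
\item Suppose some piece is a loop or an odd cycle. Choose such a piece $Q$ whose descendants are all edges. If $Q$ is a loop, let $y$ be its vertex and discard it. If $Q$ is a cycle, let $y$ be a non-entry vertex, and cover the even path $Q-y$ by edges.
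\item Otherwise the root piece is an edge $\{r,y\}$. Replace it by the loop at $r$.
\end{itemize}

If a link descends from $y$ to a piece $\{u,v\}$ with entry $u$, replace $\{u,v\}$ by $\{y,u\}$. This gives a cover of $G-v$. Repeat with $v$ in place of $y$. The process stops at a vertex $z$ from which no link descends, and $G-z$ has a cover.

In the original cover, $z$ is either a non-entry vertex that meets no link, or a loop piece without descendants. In both cases the union of the original pieces and links stays connected when $z$ is deleted. Also $z\ne r$, since a root piece that is a loop must have descendants.
\end{proof}

Let $G$ be of type A or B. Applying Lemma~\ref{peel} repeatedly to each component, we can number the vertices so that every set $\{1,\dots,j\}$ induces a non-singular texture. Each leading principal minor is then a non-zero polynomial on the real symmetric matrices with texture $G$. Choose such a matrix $M_0$ with all these minors and all free entries non-zero. After a diagonal congruence,
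\[
M_0=LJL^T,\qquad J=\operatorname{diag}(\pm1),
\]
where $L$ is lower triangular with unit diagonal.

We now use diagonal scaling, in the manner of Fisher and Fuller \cite{FF}. For $D=\operatorname{diag}(\sqrt{x_1},\dots,\sqrt{x_n})$ with $x_j>0$, the matrix
\[
DM_0D=L_x\,(DJD)\,L_x^T,\qquad (L_x)_{ij}=L_{ij}\sqrt{x_i/x_j},
\]
has texture $G$ strictly. As all ratios $x_j/x_{j+1}$ grow, $L_x$ tends to the identity. Hence there is $\rho>1$ such that $\|L_x\|^2\le2$ and $\|L_x^{-1}\|^2\le2$ whenever $x_j\ge\rho x_{j+1}$ for all $j$. The $j$th largest singular value $s_j(x)$ of $DM_0D$ then satisfies
\[
x_j/2\le s_j(x)\le2x_j .
\]

Let $t_1>\dots>t_n>0$ be the desired masses, with $t_j\ge4\rho\,t_{j+1}$. The estimate holds throughout the box $\prod_j[t_j/2,2t_j]$. The continuous map $x_j\mapsto t_jx_j/s_j(x)$ therefore sends this box into itself. By Brouwer's theorem it has a fixed point, and there $s_j=t_j$ for all $j$. There are finitely many textures for each $n$, so we may take for $R_n$ the largest of the numbers $4\rho$. This proves the first assertion of (b).

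\subsection{The mass gap of type B}

We use the Tutte--Berge formula \cite{LP}. In a graph $H$ without loops, the least number of vertices missed by a matching equals
\[
\max_Y\,\bigl[\operatorname{odd}(H-Y)-|Y|\bigr].
\]
Here $Y$ runs over all sets of vertices, and $\operatorname{odd}$ counts the components of odd order.

\begin{lemma}\label{tutte}
If $G$ has deficiency $k$, there is a vertex set $X$ such that $G-X$ has at least $|X|+k$ components that are of odd order and have no loops.
\end{lemma}

\begin{proof}
Delete the loops. Add a clique $Q$ with $|Q|\ge n$ and $n+|Q|\equiv k+1 \pmod 2$, and join all of $Q$ to each vertex that had a loop. Call the result $H$.

In a matching of $H$, an edge between $G$ and $Q$ can be read as a loop of $G$. Every matching therefore misses at least $k$ vertices, and by parity at least $k+1$. So some $Y$ satisfies $\operatorname{odd}(H-Y)\ge|Y|+k+1$.

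The set $Y$ cannot contain $Q$, since then $\operatorname{odd}(H-Y)\le n\le|Y|$. Hence one component of $H-Y$ contains $Q\setminus Y$ and all remaining vertices that had loops. The others are loopless components of $G-X$, where $X=Y\setminus Q$.
\end{proof}

Let $G$ be of type B. Choose components $C_1,\dots,C_{|X|+k}$ as in Lemma~\ref{tutte}, with orders $q_i$. Put
\[
q=\max_i q_i,\qquad \theta=\frac{q-1}{q+1}.
\]
Every component of $G$ has a loop, so $X$ is not empty. Consequently
\begin{equation}\label{qbound}
q\le n-|X|-(|X|+k-1)\le n-k-1 .
\end{equation}

Let $M$ be Hermitian with texture $G$, and let $A_i$ be its principal block on $C_i$. This block is traceless and $\|A_i\|\le m_n$. Let $\mu$ be its smallest singular value. If $\mu>0$, at least $(q_i+1)/2$ eigenvalues have the same sign, and at most $(q_i-1)/2$ have the opposite sign. The vanishing trace gives $\mu(q_i+1)\le m_n(q_i-1)$. In every case there is thus a unit vector $v_i$, supported on $C_i$, with
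\begin{equation}\label{small}
\|A_iv_i\|\le\theta\,m_n .
\end{equation}

The vectors $v=\sum_i\alpha_iv_i$ form a space of dimension $|X|+k$. Requiring $Mv$ to vanish on $X$ imposes $|X|$ linear conditions, and leaves a subspace of dimension at least $k$. On this subspace $Mv=\sum_i\alpha_iA_iv_i$. The terms have disjoint supports, so $\|Mv\|\le\theta m_n\|v\|$. The min--max principle gives $m_k\le\theta m_n$, which together with \eqref{qbound} yields \eqref{gap}.

If $q=1$, every such $M$ would be singular. Hence $q\ge3$, and $n\ge k+4\ge5$.

For sharpness, take $n=q+2$ with $q\ge3$ odd, and consider the texture
\begin{equation}\label{example}
G_n=\begin{pmatrix}0&\times&0\\ \times&\star&w^T\\ 0&w&K\end{pmatrix}.
\end{equation}
Here $\times$ and $\star$ are free entries, $w$ is a free column of length $q$, and $K$ is free except for its zero diagonal. The edge $\{1,2\}$ and a $q$-cycle form a cover. A pairing would have to contain $\{1,2\}$, leaving an odd number of loopless vertices. So $G_n$ is of type B.

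Take for $K$ a Hermitian circulant with eigenvalue $q-1$ of multiplicity $(q+1)/2$, and eigenvalue $-(q+1)$ of multiplicity $(q-1)/2$. It is traceless, so its constant diagonal vanishes. With $M_{12}=q-1$, $M_{22}=0$ and $w=0$, we get $m_1/m_n=(n-3)/(n-1)$. This completes (b).

\subsection{Complex symmetric matrices}

For $n\le6$, equation \eqref{qbound} gives $q=3$. A complex symmetric block of order one or three with zero diagonal can be rephased to a real one. So \eqref{small} holds, with $v_i$ a right singular vector, and the rest of the derivation of \eqref{gap} is unchanged.

For $n=7$ we use the texture $G_7$ of \eqref{example}. Given distinct positive masses, choose
\[
a\in(m_5,m_6),\qquad b\in(m_3,m_4),\qquad c\in(m_1,m_3).
\]
The six numbers $\nu_l=-a,-b,0,c,b,a$ strictly interlace the seven numbers
\[
\lambda_j=-m_6,\,-m_4,\,-m_2,\,m_1,\,m_3,\,m_5,\,m_7 .
\]
Therefore
\[
\frac{\prod_j(z-\lambda_j)}{\prod_l(z-\nu_l)}=z-d-\sum_l\frac{\rho_l}{z-\nu_l},
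\]
with $d$ real and $\rho_l>0$. Form the real symmetric matrix with $M_{22}=d$, with the $\nu_l$ as its other diagonal entries, and with the corresponding $\sqrt{\rho_l}$ in row and column 2. All other entries are zero. Its eigenvalues are the $\lambda_j$. We put the value $\nu_l=0$ in position 1.

It remains to give the last five rows a zero diagonal by a transformation $M\to UMU^T$, with $U$ unitary and acting only on those five indices. Such a transformation preserves the masses and the first row.

A rotation by $\pi/4$ turns the diagonal entries $a,-a$ into two zeroes. Set one of these two indices aside. On the other four, the principal block is $\operatorname{diag}(0,b,-b,c)$. Since $c<2b$, a rephasing makes these four numbers sum to zero. Now apply a real orthogonal $4\times4$ matrix with all entries $\pm\frac12$. It replaces each of the four diagonal entries by their mean, which is zero.

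The result has texture $G_7$. Degenerate or vanishing masses follow by passing to a convergent subsequence, since $\|M\|=m_n$. This proves (d).

\section{Seesaw mechanism}\label{secseesaw}

The seesaw invariance of a texture is usually checked after assuming that $M_R$ has the same zeroes as $M_D$ \cite{FX,Branco,GM}. We show that this assumption is forced, and we find all the invariant textures. The argument is related to the description of inverse-closed spaces of symmetric matrices by Jordan algebras \cite{BES}.

\begin{theorem}\label{seesaw}
For a non-singular texture $G$, the following are equivalent.
\begin{itemize}
\item[(i)] There is an invertible complex symmetric $M_R$ such that $M_DM_R^{-1}M_D^T$ has texture $G$ for every Hermitian $M_D$ with texture $G$.
\item[(ii)] There is a pairing $\sigma$ of $G$ such that
\begin{equation}\label{trans}
(i,a)\in G\ \text{ and }\ (\sigma a,j)\in G\quad\Longrightarrow\quad(i,j)\in G .
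\end{equation}
\item[(iii)] The matrix $M_DM_R^{-1}M_D^T$ has texture $G$ for all complex $M_D$ and all invertible $M_R$ with texture $G$.
\end{itemize}
In this case \eqref{trans} holds for every pairing, and every $M_R$ satisfying (i) has texture $G$.
\end{theorem}

We call such textures \emph{seesaw invariant}. Condition (ii) says that $G=\{(i,j): i\preceq\sigma j\}$, where $\preceq$ is a reflexive and transitive relation that is reversed by the involution $\sigma$.

\begin{proof}
Let $W$ be the space of all complex matrices with texture $G$. Suppose that $W\Pi$ is an algebra containing the identity, for some permutation matrix $\Pi$. Such an algebra contains the inverses of its invertible elements. From
\[
XY^{-1}Z\,\Pi=(X\Pi)(Y\Pi)^{-1}(Z\Pi)
\]
we then obtain
\begin{equation}\label{closed}
XY^{-1}Z\in W\qquad\text{for all }X,Y,Z\in W\text{ with }Y\text{ invertible}.
\end{equation}
Under (ii), this applies with $\Pi$ the matrix of $\sigma$, and gives (iii). Since $W$ contains an invertible symmetric matrix, (iii) implies (i).

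Now assume (i), and put $N=M_R^{-1}$. By polarization, $ANB+BNA\in W$ for all real symmetric $A,B\in W$. We claim that
\begin{equation}\label{support}
(i,a)\in G,\quad N_{ab}\ne0,\quad(b,j)\in G\quad\Longrightarrow\quad(i,j)\in G .
\end{equation}
Let $A$ have ones at $(i,a)$ and $(a,i)$, let $B$ have ones at $(b,j)$ and $(j,b)$, and let all other entries vanish. Then $(ANB)_{ij}=N_{ab}$. If $i=j$, the entry $(BNA)_{ij}$ has the same value, so the sum is non-zero. If $i\ne j$, that entry vanishes unless $j=a$, and in that case $(i,j)\in G$ already. This proves \eqref{support}.

Since $\det N\ne0$, some permutation matrix $\Pi$ is supported on non-zero entries of $N$. By \eqref{support}, both $WNW$ and $W\Pi W$ lie in $W$. So $W\Pi$ is closed under multiplication. It contains a permutation matrix, because $W$ does, and a power of that matrix is the identity. Hence \eqref{closed} holds, and $P=\Pi^{-1}$ belongs to $W$.

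The matrix $Y=PNP$ lies in $W$ and is invertible. By \eqref{closed}, $M_R=PY^{-1}P$ has texture $G$.

Because $G$ is symmetric, $P^{-1}=P^T$ is also in $W$. Taking $Y=P^{-1}$ and $Z=P$ in \eqref{closed}, we see by induction that all positive odd powers of $P$ lie in $W$. If a cycle of $P$ has odd length $\ell$, then $P^\ell$ fixes its vertices, so they all carry loops. The even cycles split into edges. Thus $G$ has a pairing.

Finally, let $\sigma$ be any pairing. In \eqref{closed}, take for $Y$ its matrix, and for $X,Z$ the matrix units at $(i,a)$ and $(\sigma a,j)$. This gives \eqref{trans}.
\end{proof}

The five classes marked ``yes'' in Table~\ref{three} satisfy \eqref{trans} by inspection. The class with zero diagonal has no pairing. Each of the other five has a pairing that fixes vertex 3, and violates \eqref{trans} at $a=3$. For the four-zero texture of class I, the theorem also shows that the four forms of $M_R$ listed in \cite{GM} are the only ones that work for every $M_D$.

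\begin{corollary}\label{parity}
Among connected seesaw-invariant textures of type A, the least number of free entries is $n$ for even $n$, and $n+1$ for odd $n\ge3$. For $n=2p$, those with $n$ entries are, up to permutations,
\begin{equation}\label{corona}
\begin{pmatrix}\Gamma&\Delta\\ \Delta&0\end{pmatrix},
\end{equation}
where $\Gamma$ is any tree on $p$ vertices with one loop, and $\Delta$ is the diagonal texture.
\end{corollary}

\begin{proof}
A connected texture of type A with $n$ entries is a Fritzsch tree. If $n\ge3$ is odd, its pairing fixes the root $r$. Condition \eqref{trans} with $a=r$ would put a second loop on a neighbour of $r$, which is impossible.

If $n$ is even, the pairing has no fixed point. Suppose that $(i,a)$ and $(\sigma a,j)$ belong to $G$, with $i\ne\sigma a$ and $j\ne a$. Together with $(i,j)$ and $(a,\sigma a)$, these entries produce two loops, a triangle or a quadrilateral. All three are excluded. So every edge of the pairing contains a loopless leaf, which gives \eqref{corona}. Conversely, \eqref{trans} is automatic when $a$ or $\sigma a$ is a loopless leaf.

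For $n=2p+1$, add to \eqref{corona} one vertex with a loop, joined to the root of $\Gamma$ and fixed by $\sigma$. The result is of type A, satisfies \eqref{trans}, and has $n+1$ entries.
\end{proof}

For $n=3$, the last construction gives the four-zero texture of class I. Its one extra parameter is therefore required by the seesaw because the number of generations is odd.

\section{Mass matrices as functions of the fermion masses}\label{secmass}

We now express the entries of a Fritzsch tree $T$ in terms of the masses. Let $r$ be the root, and let $n_v$ be the order of the subtree formed by $v$ and its descendants. If $u\ne r$ and $n_u$ is odd, the pairing must join $u$ to its parent. Hence every vertex has at most one child $u$ with $n_u$ odd.

\begin{theorem}\label{tree}
Let $T$ be a Fritzsch tree with $n$ vertices, and let $0<m_1<\dots<m_n$. The number of real symmetric matrices with texture $T$, non-negative entries and these masses is
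\begin{equation}\label{hook}
N(T)=\Bigl\lfloor\frac{n-1}{2}\Bigr\rfloor!\prod_{v\ne r,\ n_v\ \mathrm{even}}\frac{2}{n_v}.
\end{equation}
Each of them has texture $T$ strictly and depends continuously on the masses.
\end{theorem}

Phases can be removed along a tree. The theorem therefore gives all Hermitian solutions, up to rephasing and an overall sign. For a path rooted at one end, $N(T)=1$, which recovers the result of \cite{Holtz}.

\subsection{Reconstruction of a Fritzsch tree}

Let $\mathcal R_p$ be the set of odd functions of the form
\[
F(z)=\sum_{j=1}^p\frac{\rho_j}{z-\nu_j},\qquad \rho_j>0,\qquad\sum_j\rho_j=1,
\]
with distinct real poles. For a real symmetric matrix $A$ supported on the edges of a tree with root $r$, put $F_A(z)=[(z-A)^{-1}]_{rr}$. A tree is bipartite, so $SAS=-A$ for some diagonal sign matrix $S$. Hence $F_A$ is odd.

The existence part of the next lemma is the Duarte-type construction of \cite{Duarte,MM,FP}. We repeat it because we also need the count and the continuity.

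\begin{lemma}\label{recursion}
Consider a rooted tree with $p$ vertices, in which every vertex has at most one child $u$ with $n_u$ odd. For each $F\in\mathcal R_p$, the number of non-negative symmetric matrices $A$ supported on its edges with $F_A=F$ is given by \eqref{hook} with $n=p$. Their edge entries are positive and depend continuously on $F$.
\end{lemma}

\begin{proof}
For $p=1$ we have $F=1/z$ and $A=0$. Let $p>1$. The function $F$ decreases between consecutive poles, so it has $p-1$ simple real zeroes, at which $F'<0$. Therefore
\[
F_1=z-1/F
\]
is a sum of $p-1$ simple fractions with positive residues. It has no constant term, because it is odd. Its poles come in opposite pairs, together with $0$ when $p-1$ is odd.

For each child $u$ of the root, let $A_u$ be the block of $A$ on its subtree. The Schur complement formula shows that $F_A=F$ is equivalent to
\begin{equation}\label{schur}
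F_1=\sum_uA_{ru}^2\,F_{A_u}.
\end{equation}
Each $F_{A_u}$ is odd and has at most $n_u$ poles, while $\sum_un_u=p-1$. So \eqref{schur} holds exactly when the poles of $F_1$ are split into symmetric sets of sizes $n_u$, and $A_{ru}^2F_{A_u}$ is the corresponding part of the partial fraction expansion. Then $A_{ru}^2>0$ is the sum of the residues in that part, and $F_{A_u}\in\mathcal R_{n_u}$.

There is one odd branch if $0$ is a pole, and none otherwise. That branch must receive the pole $0$. The pairs can be distributed in
\[
\frac{\lfloor(p-1)/2\rfloor!}{\prod_u\lfloor n_u/2\rfloor!}
\]
ways. By induction, the number of solutions is the product of these multinomial coefficients over all vertices. Each $v\ne r$ contributes the factor $\lfloor(n_v-1)/2\rfloor!/\lfloor n_v/2\rfloor!$. This equals $1$ for odd $n_v$ and $2/n_v$ for even $n_v$, which gives \eqref{hook}.

All poles are simple. If each splitting is specified by the order of the poles on the real line, every step is continuous in $F$.
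\end{proof}

\begin{proof}[Proof of Theorem~\ref{tree}]
Write $M=A+dE$, where $E$ is the matrix unit at $(r,r)$, $d\ge0$, and $A$ has zero diagonal.

Suppose first that $M$ has the given masses, and call its eigenvalues $\lambda_j$. The matrix $A-dE=-SMS$ has eigenvalues $-\lambda_j$. The difference $M-(A-dE)=2dE$ is positive semidefinite of rank at most one, so the two spectra interlace, with the largest value belonging to $M$. The $2n$ numbers $\pm m_j$ are distinct. This forces
\begin{equation}\label{signs}
\lambda_j=(-1)^{n-j}m_j,\qquad d=\sum_j\lambda_j>0 .
\end{equation}
Put $\varphi_\pm(z)=\prod_j(z\pm\lambda_j)$. The identity
\begin{equation}\label{rankone}
\det(z-A\pm dE)=\det(z-A)\,(1\pm dF_A)
\end{equation}
shows that $F_A$ must equal
\begin{equation}\label{F}
F=\frac1d\,\frac{\varphi_+-\varphi_-}{\varphi_++\varphi_-}.
\end{equation}

Conversely, define $\lambda_j$, $d$ and $F$ by \eqref{signs} and \eqref{F}. We check that $F\in\mathcal R_n$. The zeroes of $\varphi_-$ and $\varphi_+$ strictly interlace, and the largest belongs to $\varphi_-$. So $h=\varphi_+/\varphi_--1$ is a sum of simple fractions with positive residues, and $\operatorname{Im}h<0$ for $\operatorname{Im}z>0$. The same inequality then holds for
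\[
dF=1-\frac{2}{2+h}.
\]
A real rational function with this property that vanishes at infinity has only simple real poles, with positive residues. The numerator and denominator in \eqref{F} are coprime, so there are $n$ poles. Finally, $F$ is odd and $F\sim1/z$ at infinity.

Lemma~\ref{recursion} now gives exactly $N(T)$ matrices $A$ with $F_A=F$. For each of them, the $n$ poles of $F$ are the eigenvalues of $A$, so $\det(z-A)=(\varphi_++\varphi_-)/2$. By \eqref{rankone}, $A+dE$ has characteristic polynomial $\varphi_-$, and hence the required masses.
\end{proof}

As an example, take the texture \eqref{corona} with $n=4$. Let $e_j$ be the elementary symmetric functions of $(-m_1,m_2,-m_3,m_4)$. The unique solution is
\[
M=\begin{pmatrix}d&c&a&0\\ c&0&0&b\\ a&0&0&0\\ 0&b&0&0\end{pmatrix},\qquad
\begin{aligned}
d&=e_1,& b^2&=-e_3/e_1,\\
a^2&=e_4/b^2,& c^2&=-e_2-a^2-b^2 .
\end{aligned}
\]
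Its moduli are fixed by the masses alone and, unlike the $3\times3$ Fritzsch texture, it is seesaw invariant.

\subsection{General textures of type A}

We can now prove Theorem~\ref{main}(a). Fix a pairing of $G$. We build a spanning forest as follows. In a component where the pairing uses loops, start from those loops. In any other component, start from one loop and the edge of the pairing through its vertex. Then add the remaining edges of the pairing one at a time, joining each to the part already built by a single edge of $G$. Connectedness of the components makes this possible. The result is a spanning forest of Fritzsch trees.

Let the masses $m=(m_1,\dots,m_n)$ be positive and distinct. Choose $\eta>0$ so that all points of the cube $|x_j-m_j|\le\eta$ have positive, strictly increasing coordinates. Distribute the indices $j$ among the trees according to their orders. Theorem~\ref{tree} then gives a continuous family $M(x)$ with masses $x$, which has the forest as its strict texture.

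Let $Z$ have ones at the positions of $G$ outside the forest, and zeroes elsewhere. Take $\varepsilon>0$ with $\varepsilon\|Z\|\le\eta$. The matrix $M(x)+\varepsilon Z$ has texture $G$ strictly. By Weyl's inequality, its masses $s(x)$, in increasing order, satisfy $|s_j(x)-x_j|\le\eta$. The continuous map
\[
x\mapsto m+x-s(x)
\]
therefore sends the cube into itself. At a Brouwer fixed point, $s(x)=m$.

For degenerate or vanishing masses, approximate them by distinct positive ones. The corresponding matrices are bounded, and any limit point has texture $G$ and the required masses. This completes the proof of Theorem~\ref{main}.

\section{Conclusions}

We have extended the classification of $3\times3$ textures to any number of generations, and have determined which Hermitian textures restrict the masses. Two properties of the graph decide the question. A loop in every component is necessary and sufficient for arbitrarily strong hierarchies. A pairing, in addition, is necessary and sufficient for arbitrary masses. The two requirements first differ at $n=5$, where the gap \eqref{gap} appears.

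The unrestricted textures have at most $n(n-1)/2$ zeroes. Those that reach this number are forests of Fritzsch trees, and the entries of each tree follow from its masses in $N(T)$ ways. The seesaw-invariant textures are those satisfying \eqref{trans}, and they force $M_R$ to have the same zeroes. For $n\ge2$, a Fritzsch tree that survives the seesaw exists exactly when $n$ is even.

We have not determined the full mass region of a general texture of type B or C, nor which complex symmetric textures of type B allow all spectra when $n\ge7$. Textures with the same mass range may also predict different mixing angles, since these depend on a pair of mass matrices.

\end{document}
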